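\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short Gaussian proof of the Bourgain--Milman inequality\\ for all convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that $n!\,|K|\,|K^\circ|\ge(\pi/4)^n$ for every convex body $K\subset\R^n$, without symmetrization. We smooth the nearest-point map onto $K$ with a Gaussian kernel and use it as a change of variables. Its Jacobian determinant is bounded below by the sub-mean value inequality in one complex variable.
\end{abstract}

\section{Introduction}

For a convex body $K\subset\R^n$, let $|K|$ be its volume, $h_K(y)=\max_{x\in K}\ip xy$ its support function, and $K^\circ=\{h_K\le1\}$ its polar. We reprove the main theorem of Mastrantonis and Rubinstein \cite{MR}, with the same constant.

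\begin{theorem}
Every convex body $K\subset\R^n$ satisfies $\;n!\,|K|\,|K^\circ|\ge(\pi/4)^n$.
\end{theorem}

If $0\notin\operatorname{int}K$ then $|K^\circ|=\infty$, so we assume throughout that $0\in\operatorname{int}K$.

\paragraph{Previous results.}
Bourgain and Milman \cite{BM} proved $n!\,|K||K^\circ|\ge c^n$ with an unspecified $c>0$. Another such proof is due to Giannopoulos, Paouris and Vritsiou \cite{GPV}. For symmetric bodies, Kuperberg \cite{Ku} obtained $c=\pi$, and Berndtsson \cite{Be} shortened his proof considerably. By the Rogers--Shephard inequality \cite{RS}, this gives $c=\pi/2$ for all bodies. Nazarov \cite{Na} obtained $c=\pi^3/16$ for symmetric bodies using Bergman kernels; see also B{\l}ocki \cite{Bl}. Following Nazarov's suggestions, \cite{MR} obtained $c=\pi/4$ for all bodies without symmetrization. In October 2026 OpenAI announced proofs of the sharp bounds conjectured by Mahler, namely $4^n$ for symmetric bodies \cite{O1} and $(n+1)^{n+1}/n!$ in general \cite{O2}. None of these results is used here.

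\paragraph{What is new.}
The contribution is the proof; the constant is not a record. Let $P$ be the nearest-point map onto $K$, and let $Q(x)=x-P(x)$. There are three steps.
\begin{enumerate}
\item After a linear change of $K$, both $DP$ and $DQ$ have Gaussian mean $\frac12I$.
\item For a matrix function with this mean, a second moment bound alone forces some Gaussian smoothing of it to have a large determinant.
\item Used as changes of variables, the smoothed $P$ bounds $|K|$ from below, and the smoothed $Q$ bounds $|K^\circ|$ from below.
\end{enumerate}
The new ingredient is the second step, Lemma~\ref{det}.

The proof in \cite{MR} needs Paley--Wiener theory, Bergman kernels, H\"ormander's $\bar\partial$-theorem and a tensor power argument. The simplest earlier proof that I know is Berndtsson's. It deforms a noncompact $2n$-dimensional contour in $\mathbb C^{2n}$ using Stokes' theorem and tail estimates, and then removes its regularity assumptions by three successive approximations. It uses symmetry, so general bodies also require \cite{RS}. The proof below treats an arbitrary body directly, with no approximation or symmetrization of it. It uses no differential forms, no analysis in several complex variables, and no volume inequality from convex geometry. Its least elementary input is Brouwer's fixed point theorem.

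\paragraph{Sources of ideas.}
I do not claim the framework of steps 1 and 3 as new. To my knowledge, projections of Gaussian vectors, a fixed point normalization and a Jacobian--entropy bound are combined, for dual cones, in the much more involved argument of \cite{O2}. Related Gaussian normalizations appear in \cite{GN} and, for the Brenier map, in Kipp and Milman's proof of the slicing theorem \cite{KM}. The idea of making the smoothing parameter complex comes from Pisier's work on $K$-convexity \cite{Pi}. Here it is applied to a determinant instead of a norm, through the classical two-constants argument.

\section{Notation and two standard facts}

Let $G$ be a standard Gaussian vector in $\R^n$. For a function $f$ on $\R^n$, write $\E f=\E f(G)$. Matrices carry the Hilbert--Schmidt norm $\|\cdot\|$. Inequalities between matrices refer to symmetric matrices and the positive semidefinite order.

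\paragraph{The nearest-point map.}
The map $P$ is $1$-Lipschitz, and is the gradient of the convex function $x\mapsto\max_{y\in K}(\ip xy-|y|^2/2)$; see \cite{Mo}. So its derivative exists and is symmetric almost everywhere, and
\begin{equation}\label{D}
0\le DP\le I,\qquad 0\le DQ=I-DP\le I .
\end{equation}
The nearest point satisfies $\ip{y-P(x)}{Q(x)}\le0$ for all $y\in K$. Since $4\ip pq\le|p+q|^2$, this gives
\begin{equation}\label{h}
h_K(Q(x))=\ip{P(x)}{Q(x)}\le |x|^2/4 .
\end{equation}

\paragraph{Gaussian smoothing.}
For $-1<r<1$ put
\[
T_rf(x)=\E f\bigl(rx+\sqrt{1-r^2}\,G\bigr),
\]
acting entrywise on vectors and matrices. Then $\E\,T_rf=\E f$. If $\E|f|^2<\infty$, the orthogonal expansion $f=\sum_{k\ge0}f_k$ into Hermite polynomials of degree $k$ satisfies
\begin{equation}\label{H}
f_0=\E f,\qquad T_rf=\sum_{k\ge0}r^kf_k
\end{equation}
in Gaussian $L^2$; see \cite[Chapter 1]{Bo}. Indeed, $T_r$ sends the generating function $e_a(x)=e^{\ip ax-|a|^2/2}$ of the Hermite polynomials to $e_{ra}$.

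\section{The proof}

\subsection*{Step 1. A balanced position}

\begin{lemma}\label{pos}
Some invertible linear image of $K$ satisfies $\E\,DP=\E\,DQ=\frac12I$.
\end{lemma}

\begin{proof}
For positive definite $S$, let $P_S,Q_S$ be the maps associated with $SK$. By Gaussian integration by parts,
\[
M(S):=\E\,DP_S=\E\bigl[P_S(G)\,G^{\mathsf T}\bigr].
\]
The first expression shows that $M(S)$ is symmetric. The second shows that $M$ is continuous, because $P_S(x)$ is continuous in $S$ by compactness and uniqueness of the nearest point.

Choose $R$ so that $K$ lies between the balls of radii $1/R$ and $R$ about $0$. Suppose that $Sv=sv$ and $|v|=1$. Then $|\ip{P_S(x)}v|\le Rs$. Also $\pm sv/R\in SK$, so \eqref{h} gives $|\ip{Q_S(x)}v|\le R|x|^2/(4s)$. Therefore
\begin{align*}
\ip{M(S)v}v&=\E\bigl[\ip{P_S(G)}v\ip Gv\bigr]\le Cs,\\
1-\ip{M(S)v}v&=\E\bigl[\ip{Q_S(G)}v\ip Gv\bigr]\le C/s,
\end{align*}
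where $C\ge1$ depends only on $n$ and $R$. Put $a=1/(3C)$ and $b=3C$. Then $\ip{M(S)v}v$ is less than $\frac12$ if $s=a$, and greater than $\frac12$ if $s=b$.

Let $\chi(t)$ be the point of $[a,b]$ nearest to $t$, and apply $\chi$ to symmetric matrices through their eigenvalues. The continuous map $S\mapsto\chi\bigl(S+\frac12I-M(S)\bigr)$ sends the compact convex set $\{aI\le S\le bI\}$ to itself. By Brouwer's theorem it has a fixed point:
\[
S=\chi(N),\qquad N=S+\tfrac12I-M(S).
\]
If $Nv=\lambda v$ and $|v|=1$, then $Sv=\chi(\lambda)v$ and
\[
\lambda-\chi(\lambda)=\tfrac12-\ip{M(S)v}v .
\]
The two sides would have opposite signs if $\lambda<a$ or $\lambda>b$. So all eigenvalues of $N$ lie in $[a,b]$. Hence $N=\chi(N)=S$, that is, $M(S)=\frac12I$.
\end{proof}

\subsection*{Step 2. Smoothing produces a large determinant}

The determinant of $DP$ vanishes almost everywhere outside $K$, so $P$ must be smoothed before it is used as a change of variables. The derivative of $T_rP$ is $r\,T_r(DP)$, which explains the form of the next lemma.

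\begin{lemma}\label{det}
Let $A:\R^n\to\R^{n\times n}$ satisfy $\E A=\frac12I$ and $\E\|A\|^2\le n/2$. Then
\[
\sigma:=\sup_{r\in(-1,1)\setminus\{0\}}\E\log|\det(r\,T_rA)|\ \ge\ -\frac n2\log32 .
\]
\end{lemma}

\begin{proof}
Let $A=\sum A_k$ be the Hermite expansion. For almost every $x$ we have $\sum\|A_k(x)\|^2<\infty$, so $T_zA(x):=\sum z^kA_k(x)$ is holomorphic in the disc $|z|<1$. By \eqref{H}, this agrees with the earlier definition for real $z$, and $T_0A=\frac12I$. By orthogonality, $\E\|T_zA\|^2\le n/2$.

Every complex $n\times n$ matrix $B$ satisfies $|\det B|^{2/n}\le\|B\|^2/n$, by the AM--GM inequality for the eigenvalues of $B^*B$. By concavity of the logarithm,
\begin{equation}\label{up}
u(z):=\E\log|\det(z\,T_zA)|\le-\frac n2\log2\qquad(|z|<1).
\end{equation}

We will average $u$ over a loop that spends half its time on the real axis, where $u\le\sigma$. With the principal square root, put
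\[
\psi(\zeta)=\frac{\sqrt2\,\zeta}{1+\zeta^2+\sqrt{1+\zeta^4}}\qquad(|\zeta|\le1).
\]
The denominator never vanishes: it equals $2$ at $\zeta=0$, and its product with $1+\zeta^2-\sqrt{1+\zeta^4}$ is $2\zeta^2$. So $\psi$ is continuous on the closed disc and holomorphic inside, and
\[
\psi(0)=0,\qquad\psi'(0)=\frac1{\sqrt2},\qquad
\psi+\frac1\psi=\sqrt2\Bigl(\zeta+\frac1\zeta\Bigr).
\]
For real $t$, the solutions of $w+1/w=t$ have modulus one if $|t|\le2$, and are real if $|t|\ge2$. This has two consequences. First, $|\psi(\zeta)|=1$ forces $|\zeta|=1$, so $|\psi|\le1$ on the disc by continuity. Second, $\psi(e^{i\theta})$ is real and nonzero when $|\cos\theta|\ge1/\sqrt2$, which is half of the circle.

Fix $0<\rho<1$. For almost every $x$, the function
\[
f(\zeta)=\det\Bigl(\frac{\rho\psi(\zeta)}{\zeta}\;T_{\rho\psi(\zeta)}A(x)\Bigr)
\]
is continuous on the closed disc and holomorphic inside, with $f(0)=(\rho/\sqrt8)^n$. It therefore satisfies the sub-mean value inequality $\log|f(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|f(e^{i\theta})|\,d\theta$. Take the Gaussian mean in $x$. Fubini's theorem applies because $\log|\det B|\le\|B\|^2$ makes the positive part integrable. Using $u\le\sigma$ on one half of the circle and \eqref{up} on the other, we get
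\[
n\log\frac{\rho}{\sqrt8}\ \le\ \frac1{2\pi}\int_0^{2\pi}u\bigl(\rho\psi(e^{i\theta})\bigr)\,d\theta\ \le\ \frac\sigma2-\frac n4\log2 .
\]
Letting $\rho\to1$ gives $\sigma\ge-3n\log2+\frac n2\log2=-\frac n2\log32$.
\end{proof}

\subsection*{Step 3. Change of variables}

\begin{lemma}\label{vol}
Let $F:\R^n\to\R^n$ be Lipschitz, with $0\le DF\le I$ almost everywhere and $\E\,DF=\frac12I$. Let $V:\R^n\to[0,\infty]$ be convex and lower semicontinuous, with $\E V(F)<\infty$. Then
\[
\int_{\R^n}e^{-V}\ \ge\ \Bigl(\frac{\pi e}{16}\Bigr)^{n/2}e^{-\E V(F)} .
\]
\end{lemma}

\begin{proof}
Put $A=DF$. For real $r$ with $0<|r|<1$, the map $F_r=T_rF$ is smooth, with $DF_r=r\,T_rA$. For $v\ne0$, the function $\ip{Av}v$ is nonnegative and has positive mean. Since the kernel of $T_r$ is strictly positive, $T_rA$ is positive definite everywhere. Integrating along segments gives $\ip{F_r(x)-F_r(y)}{x-y}\ne0$ for $x\ne y$, so $F_r$ is injective.

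Let $g$ be the standard Gaussian density, so that $-\E\log g=\frac n2\log(2\pi e)$. By change of variables and Jensen's inequality,
\[
\int e^{-V}\ \ge\ \E\,\frac{e^{-V(F_r)}\,|\det DF_r|}{g}
\ \ge\ (2\pi e)^{n/2}\exp\Bigl(\E\log|\det(r\,T_rA)|-\E V(F_r)\Bigr).
\]
By convexity $V(F_r)\le T_r(V\circ F)$, so $\E V(F_r)\le\E V(F)$. Finally, $0\le A\le I$ gives $\E\|A\|^2\le\E\tr A=n/2$. Take the supremum over $r$ and apply Lemma~\ref{det}.
\end{proof}

\begin{proof}[Proof of the Theorem]
The product $|K||K^\circ|$ is invariant under invertible linear maps, so we may put $K$ in the position of Lemma~\ref{pos}. By \eqref{D}, Lemma~\ref{vol} then applies to both $P$ and $Q$.

First take $F=P$, and let $V$ be $0$ on $K$ and $+\infty$ elsewhere. Then $V(P)=0$, so
\[
|K|\ \ge\ \Bigl(\frac{\pi e}{16}\Bigr)^{n/2}.
\]
Next take $F=Q$ and $V=4h_K$. By \eqref{h}, $\E V(Q)\le\E|G|^2=n$. Also
$\int e^{-4h_K}=\int_0^\infty e^{-t}\,\bigl|\tfrac t4K^\circ\bigr|\,dt=4^{-n}n!\,|K^\circ|$. Hence
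\[
n!\,|K^\circ|\ \ge\ 4^ne^{-n}\Bigl(\frac{\pi e}{16}\Bigr)^{n/2}=\Bigl(\frac\pi e\Bigr)^{n/2}.
\]
Multiplying the two bounds gives $n!\,|K|\,|K^\circ|\ge(\pi/4)^n$.
\end{proof}

\end{document}
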